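\documentclass[oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Diffc}{\operatorname{Diff}_{\mathrm c}}
\numberwithin{equation}{section}

\begin{document}

\title{Logarithmic geodesic distance for right-invariant Sobolev metrics on diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
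\maketitle

\begin{abstract}
We estimate the geodesic distance of the right-invariant $H^s$ metric on $\Diffc(\R^n)$ for $s>n/2+1$. When $n\ge4$, every orientation-preserving embedding of a ball into a fixed bounded region is realized by a flow whose length is logarithmic in the bi-Lipschitz constant and the $H^\sigma$-norm of the embedding, for any $\sigma>s$. This matches the lower bound given by Gr\"onwall's inequality, up to an arbitrarily small loss of derivatives. A corresponding bound holds for endpoints of isotopies when $n\ge4$, and for diffeomorphisms $C^1$-close to the identity when $n\ge2$. The loss cannot be removed: for $\sigma=s$ the largest distance among such diffeomorphisms is a power of the norm, and for flows in a ball the exponent is $2n/(2s+n-2)$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the size of the geodesic distance on the group $\Diffc(\R^n)$ of compactly supported diffeomorphisms, equipped with a right-invariant Sobolev metric. In diffeomorphic matching and computational anatomy this distance is the cost assigned to a deformation \cite{You10}, and distances of the same kind measure the depth that a flow-based neural network needs in order to represent a map \cite{CLLS26}. It is defined as an infimum over all flows, and one would like to read it off from the deformation itself.

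The qualitative picture has been worked out over the last twenty years. The distance vanishes for the $L^2$ metric \cite{MM05}. After the results of \cite{BBHM13}, Jerrard and Maor \cite{JM19a} showed that for $n\ge2$ the $H^s$ distance vanishes exactly when $s<1$, and the borderline cases were settled in \cite{BHP20,JM19b}. Bauer and Maor \cite{BM21} then studied when it is bounded. In the range $s>n/2+1$, which is the one used in matching, Bruveris and Vialard \cite{BV17} identified the metric completion and proved that minimizing geodesics exist in it.

In this range the standard estimates leave an exponential gap. Gr\"onwall's inequality bounds the distance from below by the \emph{logarithm} of the norm of the diffeomorphism \cite{BV17,BM21}. The usual upper bounds, obtained by computing the length of an obvious path such as the affine homotopy, are \emph{polynomial} in the norm. Our main result is that in dimension at least four the lower bound is essentially the truth. In the following informal statements, the $H^\sigma$-size of a map is its $H^\sigma$-norm plus the Lipschitz constant of its inverse.

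\begin{theorem}\label{thm:intro1}
Let $n\ge4$ and $\sigma>s>n/2+1$. The least $H^s$-length of a flow realizing an embedding of the ball into a fixed bounded region lies, up to constants, between the logarithm of its $H^s$-size and the logarithm of its $H^\sigma$-size.
\end{theorem}

No isotopy is given in advance here, and nothing is assumed about how the embedding folds or twists. For diffeomorphisms of the whole space we show that any given isotopy can be accelerated exponentially.

\begin{theorem}\label{thm:intro2}
Let $\sigma>s>n/2+1$, and consider maps supported in the unit ball. If $n\ge4$, the endpoint of an isotopy of $H^\sigma$-size $L$ is at $H^s$-distance $O(\log L)$ from the identity. For every $n\ge2$, the same holds for a diffeomorphism of $H^\sigma$-size $L$ that is $C^1$-close to the identity.
\end{theorem}

One might take the condition $\sigma>s$ for an artifact of the proof. In fact the behavior changes abruptly at $\sigma=s$.

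\begin{theorem}\label{thm:intro3}
Let $n\ge2$ and $s>n/2+1$, and consider flows in a fixed ball. Among diffeomorphisms of $H^s$-size $L$ that are $C^1$-close to the identity, the largest $H^s$-distance from the identity is $L^{2n/(2s+n-2)}$, up to a logarithmic factor.
\end{theorem}

Precise formulations are given in Theorems~\ref{thm:main} and~\ref{thm:endpoint}. The statements that assume $n\ge4$ are false for $n=2$, because of winding. We do not know whether they hold for $n=3$. Nor do we know whether, in Theorem~\ref{thm:intro2}, the size of the isotopy can be replaced by that of its endpoint.

Here are the ideas behind the proofs. A shear $x_n\mapsto x_n+b(x_1,\dots,x_{n-1})$ of size $L$ costs only $O(\log L)$, since one can compress the $x_n$-direction, shear by a tiny amount, and expand again. Such conjugations are the classical source of exponential distortion in groups (see \cite{LMR00}). They were used in \cite{CF06,Avi08,Mil13} to show that certain diffeomorphisms, such as rotations, are distortion elements. The difficulty is to reduce an \emph{arbitrary} map to a \emph{bounded} number of these moves, with polynomial control. As in \cite{JM19a}, we cut the domain into thin tubes, squeeze them, and transport along them. The new feature is that each move must be cheap both before and after conjugation by the given embedding. This requires straightening the images of the tubes, for which we prove a quantitative version of the uniqueness of embeddings of curves in dimension $n\ge4$ \cite{Kal91,Sri91,Jel06}. We also use the decomposition of jets from \cite{AL92} and a commutator trick from \cite{BIP08}.

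The power law has a different origin. Conjugation makes an oscillation cheap by lowering its frequency. Since diffeomorphisms preserve volume in phase space, at any moment this can be done for only a small proportion of positions and directions.

\section{Preliminaries and main results}\label{sec:prelim}

Throughout, $n\ge2$ and $s>n/2+1$. We write $B_\rho$ for the closed ball of radius $\rho$ about the origin, and $B=B_1$. A piecewise smooth path $\phi_t$ in $\Diffc(\R^n)$ has velocity $u_t=\pl_t\phi_t\circ\phi_t^{-1}$ and length $\int\|u_t\|_{H^s}\,dt$. The \textbf{geodesic distance} $\dist_s(\phi,\psi)$ is the infimum of the lengths of paths from $\phi$ to $\psi$. By right-invariance, $\dist_s(\id,\cdot)$ is subadditive under composition and invariant under inversion \cite[Lemma~2.1]{JM19a}.

All embeddings are smooth and orientation-preserving. For an embedding $q:B\to\R^n$, set
\[
\dist_s(\id_B,q)=\inf\{\dist_s(\id,\phi):\phi|_B=q\},\qquad
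[q]_\sigma=2+\|q\|_{H^\sigma(B)}+\Lip(q^{-1}),
\]
where $\Lip(q^{-1})$ refers to the Euclidean distance on $q(B)$. The size of a smooth path $(\phi_t)_{0\le t\le1}$ with $\phi_0=\id$ is
\[
\Lambda_\sigma=2+\int_0^1\|\pl_t\phi_t\|_{H^\sigma}\,dt+\sup_t\Lip(\phi_t^{-1}).
\]

\begin{theorem}\label{thm:main}
Let $\sigma>s>n/2+1$ and $R_0\ge1$. There is $C=C(n,s,\sigma,R_0)$ such that:
\begin{enumerate}
\item If $n\ge4$, then every embedding $q:B\to B_{R_0}$ satisfies
\[
C^{-1}\log[q]_s-C\le\dist_s(\id_B,q)\le C\log[q]_\sigma .
\]
\item If $n\ge4$, then every path supported in $B$ satisfies $\dist_s(\id,\phi_1)\le C\log\Lambda_\sigma$. Conversely, every path has length at least $C^{-1}\log\Lambda_s-C$.
\item If $n\ge2$, $\phi$ is supported in $B$ and $\|D\phi-I\|_\infty\le\frac12$, then
\[
C^{-1}\log(2+\|\phi-\id\|_{H^s})-C\le\dist_s(\id,\phi)\le C\log(2+\|\phi-\id\|_{H^\sigma}).
\]
\end{enumerate}
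\end{theorem}

For the endpoint $\sigma=s$, let $\dist_s^*$ be the distance defined by paths supported in $B_2$, and let
\[
\mathcal D(L)=\sup\bigl\{\dist_s^*(\id,\phi):\ \operatorname{supp}\phi\subset B,\ \|D\phi-I\|_\infty\le\tfrac12,\ \|\phi-\id\|_{H^s}\le L\bigr\}.
\]

\begin{theorem}\label{thm:endpoint}
Let $n\ge2$, $s>n/2+1$ and $\gamma=\frac{2n}{2s+n-2}$. There is $C=C(n,s)$ such that
\[
C^{-1}L^\gamma-1\le\mathcal D(L)\le CL^\gamma\log L\qquad\text{for all }L\ge2 .
\]
\end{theorem}

\paragraph{Lower bounds}
By \cite[Lemma~3.5]{BV17}, composition with the endpoint of a path of length at most $1$ is uniformly bounded on $H^a$, for $0\le a\le s$. Cutting a path of length $T$ into such pieces, and using Gr\"onwall's inequality with $\|Du\|_\infty\lesssim\|u\|_{H^s}$, we get
\begin{equation}\label{eq:gronwall}
\|f\circ\phi_t\|_{H^a}\le e^{C(1+T)}\|f\|_{H^a},\qquad \Lip(\phi_t^{\pm1})\le e^{CT}.
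\end{equation}
Taking $f=u_t$ gives $\Lambda_s\le e^{C(1+T)}$, and with it all the lower bounds of Theorem~\ref{thm:main}.

For $n=2$ there is a further obstruction. Let $\phi$ rotate the circle of radius $\rho$ by the angle $2\pi N\chi(\rho)$, where $\chi=1$ near $0$ and $\chi=0$ for $\rho\ge\frac12$. All the sizes above are polynomial in $N$. However, a continuous argument of $D\phi(x)e_1$ changes by $2\pi N$ between $x=0$ and $x=e_1$, while along a path the argument of $D\phi_t(x)e_1$ changes at rate at most $\|Du_t\|_\infty$. Thus $\dist_s(\id_B,\phi|_B)\gtrsim N$, and parts 1 and 2 fail.

\paragraph{Moderate and cheap maps}
To keep track of polynomial bounds, we regard all the data of the statement being proved as one family, and denote by $L\ge2$ the size of a member. Every object constructed from the data is then also a family, possibly with further indices. Constants, and objects called \emph{fixed}, are the same for all members and all indices.

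A positive number is \textbf{moderate} if it lies between $L^{-C}$ and $L^C$. A smooth map is moderate if, for every $k$, its derivatives of order at most $k$ are bounded by $(L+|x|)^{C_k}$. (The term is borrowed from Colombeau's generalized functions.) For an embedding we also require $\Lip(q^{-1})\le L^C$; its inverse is then moderate. We write $f=O_L(\tau)$ if $f/\tau$ is moderate, with bounds independent of $\tau$.

Let $\M$ be the group of moderate diffeomorphisms supported in some fixed bounded set, and $\M_i$ the subgroup of those that change only the coordinate $x_i$. By Gr\"onwall's inequality, the flow of a field $u_t$ with fixed bounded support belongs to $\M$ if
\begin{equation}\label{eq:flow}
\int\|Du_t\|_\infty\,dt\lesssim\log L\qquad\text{and}\qquad\int\|u_t\|_{C^k}\,dt\le L^{C_k}\quad\text{for all }k.
\end{equation}
Fix an integer $r\ge s$.

\begin{definition}
A map $\phi\in\M$ is \textbf{cheap} if it is joined to $\id$ by a path, supported in a fixed bounded set, with $\int\|u_t\|_{C^r}\,dt\lesssim\log L$. A map is \textbf{accessible} on a set $K$ if it agrees on $K$ with a cheap map.
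\end{definition}

Cheap maps form a group and satisfy $\dist_s(\id,\phi)\lesssim\log L$. There are two basic examples, in which $u$ is a moderate field with fixed bounded support: the flow of $u$ for a time $O(\log L)$ if $\|u\|_{C^r}\lesssim1$, and the map $\id+u$ if $\|u\|_{C^r}\le\frac12$. In particular, a moderate contraction of one or of all the coordinates is accessible on every fixed bounded set. We will repeatedly use the following observation:
\begin{equation}\label{eq:conj}
\begin{gathered}
\text{if $P$ is accessible on the support of $S$, then}\\
\text{$S$ is cheap if and only if $PSP^{-1}$ is cheap.}
\end{gathered}
\end{equation}
Here and below, conjugates are extended by the identity.

\paragraph{The strategy for the upper bounds}
In Section~\ref{sec:emb} we show that moderate embeddings of a cube are accessible. By \eqref{eq:conj}, the cheap maps then form a normal subgroup of $\M$. In Section~\ref{sec:iso} we deduce that this subgroup contains the endpoints of moderate isotopies, and we pass from moderate to $H^\sigma$ data by mollification. Theorem~\ref{thm:endpoint} is proved in Section~\ref{sec:endpoint}.

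\section{The construction for embeddings}\label{sec:emb}

The goal of this section is the following result.

\begin{proposition}\label{pn:emb}
Let $q$ be a moderate embedding of $[-4,4]^n$ into a fixed bounded set. Assume that either
\begin{enumerate}
\item[(A)] $n\ge4$, or
\item[(B)] $q$ changes only the coordinate $x_1$, and is the identity for $x_1\ge\frac12$.
\end{enumerate}
Then $q$ is accessible on $[-\frac34,\frac34]^n$.
\end{proposition}

We first outline the argument. Call a map $S$ supported in $(-4,4)^n$ \textbf{$q$-cheap} if both $S$ and $qSq^{-1}$ are cheap. These maps form a group. By \eqref{eq:conj} and the identity $q=(qSq^{-1})^{-1}qS$, we have two rules:
\begin{enumerate}
\item[(R1)] If $q$ is accessible on $K$, then every cheap map supported in $K$ is $q$-cheap.
\item[(R2)] If $q$ is accessible on $K$ and $S$ is $q$-cheap, then $q$ is accessible on $S^{-1}(K)$.
\end{enumerate}
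Steps I and II provide a supply of accessible and cheap maps. In Step III we show that $q$ is accessible on a very thin neighborhood of any moderately separated family of parallel segments. In Step IV we find $q$-cheap maps that act at a small scale $\delta$. In Step V we use these to enlarge the thin neighborhoods to tubes of width comparable to $\delta$, and then transport along the tubes to reach the whole cube.

We write $\hat x_i$ for $x$ with the coordinate $x_i$ omitted, $x'=\hat x_1$, and $\one=(1,\dots,1)$.

\subsection{Step I: Elementary maps}

An \textbf{elementary map} of $\R^n$ replaces one coordinate $x_i$ by $a(\hat x_i)x_i+b(\hat x_i)$, where $a>0$ and $a,1/a,b$ are moderate. It is a \textbf{shear} if $a=1$. A \textbf{word} is a composition of a bounded number of elementary maps. Words form a group.

\begin{lemma}\label{lem:words}
If $P$ is a word, and $K$ and $P(K)$ lie in a fixed bounded set, then $P$ is accessible on $K$.
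\end{lemma}

\begin{proof}
After conjugating by a moderate homothety and a fixed translation, we may assume that $K$ and its successive images under the factors of $P$ lie in $[0,2]^n$. It then suffices to treat one factor, say $x_n\mapsto ax_n+b$.

For $\beta\ge0$ and $c>0$, consider the following maps of $[0,\infty]$ into itself:
\[
U_\beta(x)=x+\beta,\qquad \bar U_\beta(x)=\frac{x}{1+\beta x},\qquad \Delta_c(x)=cx .
\]
In the coordinate $w=x/(1+x)\in[0,1]$ they are flows of the smooth fields $(1-w)^2\pl_w$, $-w^2\pl_w$ and $w(1-w)\pl_w$. We let them act on $x_n$ and pass to the coordinate $w$; this change is a fixed accessible map on $[0,2]^n$. Cutting off the fields outside the box $[0,2]^{n-1}\times[0,1]$, we see that $\Delta_c$ is accessible on the box for every moderate constant $c$. The same holds for $U_\beta$ and $\bar U_\beta$ when $\beta\ge0$ is a moderate \emph{function} of $\hat x_n$. Indeed,
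\[
U_\beta=\Delta_\eta^{-1}U_{\eta\beta}\Delta_\eta,\qquad \bar U_\beta=\Delta_\eta\bar U_{\eta\beta}\Delta_\eta^{-1},
\]
and $\eta\beta$ is bounded in $C^r$ near the box for a suitable moderate $\eta$. The inverses of these maps are accessible on their images.

Choose a moderate constant $c$ with $ca\ge1$ near the box, and put $\beta=\sqrt{ca}-1$. A computation gives
\[
\bar U_{1/(1+\beta)}^{-1}U_\beta\bar U_1(x)=ca\,x+\beta(1+\beta).
\]
Write $cb-\beta(1+\beta)=\beta_1-\beta_2$ with moderate $\beta_1,\beta_2\ge0$. Composing with $\Delta_c^{-1}U_{\beta_2}^{-1}U_{\beta_1}$ yields $x\mapsto ax+b$. On $K$ every inverse is applied within its domain, because $ca\,x+\beta(1+\beta)$ and $c(ax+b)$ are nonnegative there.
\end{proof}

\begin{lemma}\label{lem:matrix}
Let $A$ be a map from a bounded interval to $GL_m^+(\R)$, with $A$ and $A^{-1}$ moderate. Assume that $A$ is constant, or triangular with positive diagonal, or that $m\ge3$. Then $A$ is a product of a bounded number of such maps, each differing from the identity matrix in a single row.
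\end{lemma}

\begin{proof}
The triangular case is immediate, and the Gram--Schmidt process reduces the others to $A\in SO(m)$. The conclusion holds for $e^{X(t)}$ if $X$ is bounded and moderate, since for a fixed large $k$ the matrix $e^{X/k}$ has an $LU$ factorization with factors close to $I$. This covers constant rotations.

A curve of length at most $L^C$ on a sphere of dimension at least two misses a cap of moderate radius. If $m\ge4$, after multiplying by a constant rotation we may thus assume that $A(t)e_m$ misses such a cap about $-e_m$. The shortest rotation taking $e_m$ to $A(t)e_m$ is then $e^{X(t)}$ with $X$ bounded and moderate, and $e^{-X}A\in SO(m-1)$. For $m=3$, lift $A$ to the unit quaternions, arrange in the same way that it misses a cap about $-1$, and take its logarithm.
\end{proof}

In particular, moderate orientation-preserving affine isomorphisms with moderate inverses are words.

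\begin{lemma}\label{lem:jets}
If $F$ is a moderate embedding of a ball of moderate radius about $0$, then some word has the same $r$-jet at $0$ as $F$.
\end{lemma}

\begin{proof}
We follow \cite{AL92}. The $1$-jet is matched by an affine word. Suppose that $P^{-1}F=\id+Y+O(|x|^{k+1})$ for a word $P$, where $Y$ is homogeneous of degree $k\ge2$.

The homogeneous fields of degree $k$ are spanned by the $SL_n(\R)$-conjugates of those of the form $p(\hat x_n)\pl_n$ and $p(\hat x_n)x_n\pl_n$. Indeed, the kernel and the image of the divergence are irreducible representations, and the span contains a nonzero divergence-free field as well as a field with nonzero divergence. Expand $Y$ in a fixed basis of such conjugates; the coefficients $c$ are bounded by $L^C$. The elementary maps
\[
x_n\mapsto x_n+cp,\qquad x_n\mapsto\bigl(1+\tfrac12\sin(2cp)\bigr)x_n
\]
have $k$-jets $\id+cp\,\pl_n$ and $\id+cp\,x_n\pl_n$. Composing $P$ with their conjugates therefore matches the $k$-jet.
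\end{proof}

The next lemma says that different words can be executed simultaneously.

\begin{lemma}\label{lem:parallel}
Let $\rho\le1$ be moderate, let $y_1,y_2,\dots$ be distinct points of a coset of $8\rho\Z^n$ lying in a fixed bounded set, and let $P_1,P_2,\dots$ be words, with uniform bounds. For every sufficiently large moderate $R$ there is a word $W$ such that
\[
W(y_j+x)=P_j(x)+jR\one\qquad\text{for all $j$ and all }x\in[-3\rho,3\rho]^n .
\]
\end{lemma}

\begin{proof}
Shear $x_n$ by a function of $\hat x_n$ that is constant on each column of cubes $y_j+[-3\rho,3\rho]^n$, so that the $x_n$-projections of all the cubes become $2\rho$-separated. The coordinate $x_n$ now labels the cubes. Shears depending on $x_n$ translate the $j$th cube so that the first $n-1$ coordinates of its center equal $jR$, and a shear depending on $x_1$ does the same for the last coordinate.

By inserting identity maps, we may assume that the $l$th factors of all the $P_j$ change the same coordinate $x_i$. Let $R$ exceed ten times the distance from the origin of every point in every intermediate image of $[-3\rho,3\rho]^n$. After conjugation by the translations $jR\one$, these factors need to be prescribed only on widely separated sets of $\hat x_i$. Cutoff functions patch their coefficients into a single elementary map.
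\end{proof}

\subsection{Step II: Pushes}

Lemma~\ref{lem:words} gives no control outside $K$. We now construct cheap maps with prescribed supports, using a smooth action of the affine group on an interval, in the manner of Muller and Tsuboi (see \cite{Tsu84}).

On $(-1,1)$ let $y=\sinh\tan(\pi x/2)$. The field $v=\pl_y$ is flat at $\pm1$, and we extend it by zero. The field
\[
y\pl_y=\tfrac2\pi\tanh\bigl(\tan\tfrac{\pi x}2\bigr)\cos^2\tfrac{\pi x}2\;\pl_x
\]
also extends to a smooth compactly supported field on $\R$. Let $h_0$ be the time in which $v$ carries $-\frac34$ to $\frac12$.

Take a fixed field supported in $[0,2]$, positive on $(0,1)$ and equal to $(1-x)\pl_x$ near $1$. Given a moderate $\e<\frac12$, let $\Theta$ be its flow for a time $O(\log L)$ such that $\Theta(\frac12)\ge1-\e$, and put $V=\Theta_*v$. Then $V$ is supported in $[-1,1]$, and
\begin{equation}\label{eq:push}
\exp(hV)\bigl([-\tfrac34,\tfrac34]\bigr)\subset[1-\e,1]\qquad\text{for all }h\ge h_0 .
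\end{equation}
For an interval $I$, let $V_I$ be the image of $V$ under the increasing affine map $[-1,1]\to I$. A \textbf{push} in the direction $i$ is a map
\[
\exp\Bigl(\sum\nolimits_jH_j(\hat x_i)\,V_{I_j}(x_i)\Bigr)
\]
with fixed bounded support, where the $H_j$ are bounded and moderate, and the intervals $I_j$ have the same moderate length and moderate mutual distances.

\begin{lemma}\label{lem:push}
Pushes are cheap.
\end{lemma}

\begin{proof}
Choose $k\ne i$ and a large constant $R$. Shear $x_k$ by a function of $x_i$ equal to $jR$ on $I_j$, so that $x_k$ labels the pieces of the support. Then shear $x_i$ by a function of $x_k$ so as to center every $I_j$ at $0$. Finally, rescale $x_i$ to make the intervals equal to $[-1,1]$, and rescale $x_k$ to return to a fixed bounded set. By Lemma~\ref{lem:words} and \eqref{eq:conj}, it remains to treat $\exp(H(\hat x_i)V)$ with $H$ moderate.

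Conjugation by $\Theta^{-1}$ turns this map into $\exp(Hv)$. Conjugation by the flow of $-y\pl_y$ for the time $\log(1/\eta)$ turns it into $\exp(\eta Hv)$. Both conjugators are accessible, as one sees by cutting off their fields in $\hat x_i$. For a small moderate $\eta$ we have $\|\eta Hv\|_{C^r}\le1$.
\end{proof}

\subsection{Step III: Straightening the segments}

This is the only step that depends on the dimension.

\begin{lemma}\label{lem:arcs}
Let $q$ be as in Proposition~\ref{pn:emb}, and let $Z=\{z_1,z_2,\dots\}\subset[-3,3]^{n-1}$ have moderate mutual distances. Then $q$ is accessible on a neighborhood of $[-2,2]\times Z$ of moderate width.
\end{lemma}

\begin{proof}
Let $\Gamma=[-3,3]\times Z$. Several times below we shorten the segments of $\Gamma$ by a small fixed amount, to make room for cutoffs, and keep the same notation. Define $\lambda:\Gamma\to[0,1]$ by $\lambda(t,z_j)=(t+10j)/(20\,\#Z)$. We claim that for $\alpha=q$ and for $\alpha=\id$ there is a word $W_\alpha$ with
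\begin{equation}\label{eq:axis}
W_\alpha(\alpha(p))=(\lambda(p),0)\qquad\text{for }p\in\Gamma .
\end{equation}

First we compose $\alpha$ with a linear word so that $\hat\alpha=(\alpha_2,\dots,\alpha_n)$ satisfies
\begin{equation}\label{eq:proj}
|\hat\alpha(p)-\hat\alpha(\tilde p)|\ge L^{-C}|p-\tilde p|\qquad\text{for }p,\tilde p\in\Gamma .
\end{equation}
In case (A), the directions of the secants of $\alpha(\Gamma)$ are covered, up to sign, by at most $L^C$ images of a square under $L^C$-Lipschitz maps. (For two points of the same segment, normalize the divided difference.) Their $\eta$-neighborhood in $S^{n-1}$ has measure at most $L^C\eta^{n-3}$. Since $n\ge4$, some direction makes a moderate angle with all secants, and we rotate it to $e_1$. In case (B), a similar measure estimate gives $c_k\in[0,1]$ such that $\ell(x')=x_2+\sum_{k\ge3}c_kx_k$ takes moderately separated values on $Z$. We replace $x_2$ by $\ell(x')+\eta x_1$ for a small moderate $\eta$. Then $\alpha_2$ alone satisfies \eqref{eq:proj}.

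By \eqref{eq:proj}, there is a moderate $h$ on $\R^{n-1}$ with $h\circ\hat\alpha=\lambda-\alpha_1$ on $\Gamma$. Indeed, a ball of sufficiently small moderate radius centered on $\hat\alpha(\Gamma)$ meets only the image of a short interval, on which some linear coordinate of $\hat\alpha$ has derivative at least $L^{-C}$. On this ball we take $h$ to be a function of that coordinate, and we combine these functions by a partition of unity. The shear $x_1\mapsto x_1+h(x')$ makes the first coordinate equal to $\lambda$. Subtracting from $x'$ a moderate extension of $\hat\alpha(\lambda^{-1}(x_1))$ then gives \eqref{eq:axis}.

Let $J=\lambda(\Gamma)$. The map $F=W_q\,q\,W_{\id}^{-1}$ is defined and moderate on a neighborhood of $J\times\{0\}$ of moderate width, and it fixes $J\times\{0\}$ pointwise. Hence
\[
DF(t,0)=\begin{pmatrix}1&*\\0&A(t)\end{pmatrix},\qquad A(t)\in GL^+_{n-1}(\R).
\]
In case (A) we have $n-1\ge3$. In case (B), near the $j$th segment both words change $x_3,\dots,x_n$ only by subtracting the corresponding coordinates of $z_j$. So $F$ preserves $x_3,\dots,x_n$, and $A$ is triangular with positive diagonal. In both cases Lemma~\ref{lem:matrix}, applied on each component of $J$, shows that $(x_1,x')\mapsto(x_1,A(x_1)x')$ agrees with a word for $x_1\in J$. Composing $W_q$ with the inverse of this word, we may assume that $A=I$.

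Let $\Delta(x_1,x')=(x_1,\tau x')$. Taylor's formula in $x'$ gives
\[
\Delta^{-1}F\Delta=\id+O_L(\tau)\qquad\text{on }J\times[-2,2]^{n-1}.
\]
Multiply the error term by a moderate cutoff that does not depend on $\tau$. For a small moderate $\tau$ the result has $C^r$-norm at most $\frac12$. Thus $\Delta^{-1}F\Delta$ agrees on $J\times[-1,1]^{n-1}$ with a cheap map $G$. On a sufficiently thin moderate neighborhood of $[-2,2]\times Z$ we obtain
\[
q=(W_q^{-1}\Delta)\circ G\circ(\Delta^{-1}W_{\id}).
\]
The two words are applied to sets that lie, together with their images, in a fixed bounded set. Lemma~\ref{lem:words} completes the proof.
\end{proof}

\subsection{Step IV: Short pushes}

The neighborhood in Lemma~\ref{lem:arcs} is much thinner than the spacing of $Z$, so a bounded number of such neighborhoods cannot cover the cube. To thicken them we need $q$-cheap maps at the scale of the spacing.

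Fix $\chi\in C_c^\infty((-\frac34,\frac34)^{n-1})$ with $\chi\ge0$ everywhere and $\chi\ge h_0$ on $[-\frac12,\frac12]^{n-1}$. For $z\in\delta\Z^n$, let $p_{i,z}$ be the conjugate of $\exp(\chi(\hat x_i)V(x_i))$ by $x\mapsto z+\delta x$. It is supported in $z+[-\delta,\delta]^n$.

\begin{lemma}\label{lem:short}
There is a moderate $\delta\le\frac1{10}$, independent of the parameter $\e$ in \eqref{eq:push}, such that $S=\prod_{z\in E}p_{i,z}$ is $q$-cheap whenever $E\subset\delta\Z^n\cap[-3,3]^n$ lies in a coset of $4\delta\Z^n$.
\end{lemma}

\begin{proof}
The map $S$ is a push, so only $qSq^{-1}$ is in question. For $y$ close to $q([-3,3]^n)$, the map $F_y(x)=q^{-1}(y+x)$ is a moderate embedding of a ball of moderate radius, uniformly in $y$. Lemma~\ref{lem:jets} gives words $P_y$ such that $P_y^{-1}F_y-\id$ has zero $r$-jet at $0$. If we cut this function off between $[-2\rho,2\rho]^n$ and $[-3\rho,3\rho]^n$, it has $C^r$-norm at most $L^C\rho$ and supremum at most $L^C\rho^{r+1}$, with $C$ independent of $\rho$. Choose a moderate $\rho$ so small that these are at most $\frac12$ and $\rho$ respectively. Then choose $\delta$ so that the sets $q(z+[-\delta,\delta]^n)$ have diameter at most $\rho$.

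Assign to each $z\in E$ a point $y\in\rho\Z^n$ nearest to $q(z)$. Then $qp_{i,z}q^{-1}$ is supported in $y+[-2\rho,2\rho]^n$. The $p_{i,z}$ have disjoint supports, so after splitting $S$ into $8^n$ factors we may assume that the assigned points $y_1,y_2,\dots$ lie in one coset of $8\rho\Z^n$. By the choice of $\rho$, there is a cheap map $G$ with
\[
G(y_j+x)=y_j+P_{y_j}^{-1}F_{y_j}(x)\in y_j+[-3\rho,3\rho]^n\qquad\text{for }x\in[-2\rho,2\rho]^n .
\]
Let $W$ be given by Lemma~\ref{lem:parallel} for the words $P_{y_j}$, with $R\in4\delta\Z$. For a small moderate $\eta$, the map $\theta=\eta\,W\circ G$ is accessible on the union of the cubes $y_j+[-2\rho,2\rho]^n$, and on the $j$th cube
\[
\theta=\eta\,(q^{-1}+jR\one).
\]
Consequently $\theta(qSq^{-1})\theta^{-1}$ is a product of maps of the form $p_{i,z}$, now at scale $\eta\delta$ and with centers in one coset of $4\eta\delta\Z^n$. It is a push, so $qSq^{-1}$ is cheap by Lemma~\ref{lem:push} and \eqref{eq:conj}.
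\end{proof}

\subsection{Step V: From segments to the cube}

\begin{proof}[Proof of Proposition~\ref{pn:emb}]
Let $\delta$ be as in Lemma~\ref{lem:short}. For $c=(c_2,\dots,c_n)\in\{0,1,2,3\}^{n-1}$, set
\[
Z_c=\delta(c+4\Z^{n-1})\cap[-2,2]^{n-1},\qquad T_c=[-1,1]\times\bigl(Z_c+[-\tfrac34\delta,\tfrac34\delta]^{n-1}\bigr).
\]
For $i\ge2$, let $S_i$ be the product of the $p_{i,z}$ over all $z\in\delta\Z^n\cap[-3,3]^n$ with $z_i\in\delta(c_i+4\Z)$. These maps commute, and they can be grouped into $4^{n-1}$ products of the kind in Lemma~\ref{lem:short}. Hence $S_i$ is $q$-cheap. It changes only $x_i$, and the translates of $\chi$ add up to at least $h_0$ on the relevant region. By \eqref{eq:push},
\[
S_n\cdots S_2(T_c)\subset[-1,1]\times\bigl(Z_c+\delta[1-\e,1]^{n-1}\bigr).
\]
If $\e$ is a sufficiently small moderate number, Lemma~\ref{lem:arcs} for $Z_c+\delta\one$ shows that $q$ is accessible on the right-hand side. By (R2), it is accessible on $T_c$.

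By (R1) and Lemma~\ref{lem:push}, the pushes
\[
\exp\Bigl(\sum\nolimits_{z\in Z_c}\chi\bigl((x'-z)/\delta\bigr)\,V(x_1)\Bigr),
\]
which are supported in $T_c$, are now $q$-cheap for every moderate $\e$. Their product over $c$ changes only $x_1$, and it maps $[-\frac34,\frac34]\times[-1,1]^{n-1}$ into $[1-\e,1]\times[-1,1]^{n-1}$. In case (B), $q$ is the identity on the latter set, and (R2) finishes the proof.

In case (A), the same argument applies in each of the $n$ directions. Composing the resulting maps gives a $q$-cheap map that takes $[-\frac34,\frac34]^n$ into $[1-\e,1]^n$. For small $\e$, Lemma~\ref{lem:arcs} with $Z=\{\one\}$ shows that $q$ is accessible there, and we conclude by (R2).
\end{proof}

\section{The construction for isotopies}\label{sec:iso}

\subsection{Moderate isotopies}

Let $\G$ denote either $\M$, if $n\ge4$, or one of the groups $\M_i$, for any $n\ge2$.

\begin{proposition}\label{pn:iso}
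Let $(\phi_t)_{0\le t\le1}$ be a path in $\G$ with $\phi_0=\id$, such that $\phi_t$, $\phi_t^{-1}$ and $\pl_t\phi_t$ are moderate uniformly in $t$. Then $\phi_1$ is cheap.
\end{proposition}

\begin{proof}
We may assume that $\G\supset\M_1$. After a fixed rescaling, Proposition~\ref{pn:emb} shows that every element of $\G$ is accessible on every fixed bounded set. By \eqref{eq:conj}, the cheap elements form a normal subgroup of $\G$; we write $\equiv$ for equality in the quotient. The quotient is abelian. Indeed, given $f,g\in\G$, conjugating $f$ by a cut-off translation in the direction $x_1$ makes its support disjoint from that of $g$, and this translation is cheap.

The next step is a trick from \cite{BIP08}, which replaces a long product by a product with disjoint supports. Let $N$ be a moderate integer, and let $g=(g_1,\dots,g_N)$ be a sequence in $\G$ supported in $\{|x_1|<R\}$, with $R$ fixed. Put
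\[
\kappa_j(x)=\bigl((x_1+2Rj)/N,\,x'\bigr),\qquad\langle g\rangle=\prod_{j=1}^N\kappa_jg_j\kappa_j^{-1}\in\G .
\]
The factors have disjoint supports, so $g\mapsto\langle g\rangle$ is a homomorphism. We claim that
\begin{equation}\label{eq:bip}
\langle g\rangle\equiv g_N\cdots g_1\qquad\text{if the partial products }\pi_j=g_j\cdots g_1\text{ are moderate.}
\end{equation}
Let $\Pi=\prod_{j<N}\kappa_j\pi_j\kappa_j^{-1}$, and let $\tau$ be the translation by $(2R/N)e_1$. Since $g_j=\pi_j\pi_{j-1}^{-1}$,
\[
\langle g\rangle=(\kappa_N\pi_N\kappa_N^{-1})\,\Pi\,(\tau\Pi\tau^{-1})^{-1}.
\]
On fixed bounded sets, $\kappa_N$ and $\tau$ agree with elements of $\M_1$. As the quotient is abelian, \eqref{eq:bip} follows.

Now take $g_j=\phi_{j/N}\phi_{(j-1)/N}^{-1}=\id+X_j/N$, where $X_j$ is moderate with bounds independent of $N$. The identity
\[
2f\pl_k=[\pl_k,x_kf\pl_k]-[x_k\pl_k,f\pl_k],
\]
with $\pl_k$ and $x_k\pl_k$ cut off outside a fixed ball, expresses $X_j$ as a sum of at most $2n$ brackets of moderate fields. If $\G=\M_1$, only $k=1$ occurs. The commutator of $\id+hY$ and $\id+hZ$, taken in a suitable order, is $\id+h^2[Y,Z]+O_L(h^3)$. With $h=N^{-1/2}$ and $N$ large, we obtain
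\[
g_j=c_je_j,\qquad e_j=\id+O_L(N^{-3/2}),
\]
where $c_j$ is a product of $2n$ commutators in $\G$. Then $\langle c\rangle$ is also a product of $2n$ commutators, so $\langle c\rangle\equiv\id$.

The affine homotopies from $\id$ to the $e_j$ have total $C^k$-length at most $L^{C_k}N^{-1/2}$. Choose $N$ so that this is at most $1$ for $k=r$. By \eqref{eq:flow}, the partial products of the $e_j$ are moderate, and $e_N\cdots e_1$ is cheap. Applying \eqref{eq:bip} twice,
\[
\phi_1\equiv\langle g\rangle\equiv\langle e\rangle\equiv e_N\cdots e_1\equiv\id .\qedhere
\]
\end{proof}

\subsection{Regularization and proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:comp}
Let $U=B_\rho$ with $1\le\rho\le3$, and let $\psi:U\to\R^n$ be an embedding with $\|\psi\|_{H^s(U)}+\Lip(\psi^{-1})\le L$. If $f$ is supported in $U$ at distance at least $1/L$ from $\pl U$, then $\|f\circ\psi^{-1}\|_{H^a}\le L^C\|f\|_{H^a}$ for $0\le a\le s$.
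\end{lemma}

\begin{proof}
For $0\le a<1$, change variables in the $L^2$-norm and in the Gagliardo seminorm. Pairs of points with one point outside $\psi(U)$ contribute at most $L^C\|f\|_2^2$. For $a\ge1$, use induction and
\[
D(f\circ\psi^{-1})=\bigl(Df\,(D\psi)^{-1}\bigr)\circ\psi^{-1}.
\]
Since $s-1>n/2$, the space $H^{s-1}$ is an algebra that acts boundedly on $H^{a-1}$ by multiplication. Moser's composition estimate for $1/\det D\psi$ gives $\|(D\psi)^{-1}\|_{H^{s-1}(U)}\le L^C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds were proved in Section~\ref{sec:prelim}.

\textbf{1. Embeddings.} Let $L=[q]_\sigma$. Extend $q$ to a smooth compactly supported map with $H^\sigma$-norm $O(L)$; its derivative has H\"older norm $O(L)$. For a small moderate $\eta$, the extension embeds $U=B_{1+\eta}$ into $B_{R_0+1}$, and its inverse is $2L$-Lipschitz. To see this, use the derivative for pairs of points closer than a suitable moderate number, and compare all other pairs with their nearest points in $B$.

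Let $q_0$ be the mollification of $q$ at a moderate scale $\delta$, and let $q_t=q_0+t(q-q_0)$. We have
\[
\|q-q_0\|_{H^s}\lesssim L\,\delta^{\min\{\sigma-s,1\}}.
\]
For small $\delta$, the $q_t$ are thus embeddings of $U$ with $\Lip(q_t^{-1})\le4L$ and $H^s$-norm $O(L)$. Let $\zeta$ be a moderate cutoff, equal to $1$ on $B$ and supported in $B_{1+\eta/2}$. The flow of $(\zeta(q-q_0))\circ q_t^{-1}$ carries $q_0|_B$ to $q|_B$. By Lemma~\ref{lem:comp}, its length is at most $L^C\delta^{\min\{\sigma-s,1\}}$, with $C$ independent of $\delta$. We choose $\delta$ so that this is at most $1$.

The map $q_0$ is a moderate embedding of $U$. Let $\varrho$ be a moderate radial embedding of $[-4,4]^n$ into $U$ with $\varrho(x)=2x$ on $B_{1/2}$. By Proposition~\ref{pn:emb}, $q_0\circ\varrho$ is accessible on $B_{1/2}$. Hence $q_0$ is accessible on $B$.

\textbf{2. Isotopies.} Let $L=\Lambda_\sigma$, and reparametrize the path so that $\|\pl_t\phi_t\|_{H^\sigma}\le L$. Mollifying $\phi_t-\id$ at a small moderate scale gives a path as in Proposition~\ref{pn:iso}, whose endpoint is therefore cheap. As in part 1, the affine homotopy from this endpoint to $\phi_1$ has length at most $1$.

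\textbf{3. Maps near the identity.} Let $L=2+\|\phi-\id\|_{H^\sigma}$. Mollification by a nonnegative kernel preserves the bound on $D\phi-I$, so as before we may assume that $\phi\in\M$. Let $\phi^{(k)}$ have the first $k$ components of $\phi$ and the remaining components of $\id$. Then $\|D\phi^{(k)}-I\|_\infty\le\frac12$, and $\phi$ is the product of the maps $\phi^{(k)}(\phi^{(k-1)})^{-1}\in\M_k$. The affine homotopy from $\id$ to an element of $\M_k$ stays in $\M_k$ with uniform bounds. By Proposition~\ref{pn:iso}, each factor is cheap.
\end{proof}

\section{The endpoint $\sigma=s$}\label{sec:endpoint}

We now prove Theorem~\ref{thm:endpoint}.

\subsection{Upper bound}

We need a tame version of Lemma~\ref{lem:comp}. For smooth compactly supported $f,g$ with $\|Dg\|_\infty\le\frac12$, and for $a>0$,
\begin{equation}\label{eq:tame}
\|f\circ(\id+g)^{-1}\|_{H^a}\lesssim\|f\|_{H^a}+\|Df\|_\infty\|g\|_{H^a}.
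\end{equation}
Indeed, $F=f\circ(\id+tg)^{-1}$ is transported by $u=g\circ(\id+tg)^{-1}$, and $\|Du\|_\infty\le1$, $\|DF\|_\infty\le2\|Df\|_\infty$. The Kato--Ponce commutator estimate \cite{KP88} gives
\[
\tfrac{d}{dt}\|F\|_{H^a}\lesssim\|Du\|_\infty\|F\|_{H^a}+\|DF\|_\infty\|u\|_{H^a}.
\]
Apply this first with $f=g$, and then in general.

Let $\phi=\id+f$ be as in the definition of $\mathcal D(L)$, and let $f_0$ be the mollification of $f$ at a moderate scale $\delta$. Write $\phi=(\id+w)(\id+f_0)$. The second factor is cheap, by the proof of part 3 above. Fix $s'$ with $\max\{n/2+1,s-1\}<s'<s$. By \eqref{eq:tame},
\[
\|w\|_{H^s}\lesssim L,\qquad\|w\|_{H^{s'}}\lesssim L^2\delta^{s-s'} .
\]
Call a quantity \emph{negligible} if it is at most $L^C\delta^{s-s'}$ with $C$ independent of $\delta$. We take $\delta$ so small that all such quantities below are smaller than the required negative powers of $L$.

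Let $R=L^{\gamma/n}$. Partition frequency space into $O(R^n)$ symmetric cones, the $j$th lying within the angle $R^{-n/(n-1)}$ of a line $\R\xi_j$, where $|\xi_j|=1$. Let $\Pi_j$ be the corresponding Fourier projections. Let $A_j$ multiply $\xi_j$ by $R$ and $\xi_j^\perp$ by $\kappa=R^{-1/(n-1)}$, so that $\det A_j=1$, and write $g^{A}=A\,g\circ A^{-1}$. On the $j$th cone $|A_j^{-1}\xi|\le2|\xi|/R$. Hence
\begin{equation}\label{eq:gain}
\|(\Pi_jw)^{A_j}\|_{H^s}\lesssim R^{1-s}\|\Pi_jw\|_{H^s}+R\|w\|_2 .
\end{equation}

Choose moderate functions $0\le\zeta_{j,c}\le1$, $c\in\{0,1\}$, supported in $B_3$, with $\zeta_{j,0}+\zeta_{j,1}=1$ on $B_2$, such that $\zeta_{j,c}$ is supported in the slabs $|R\xi_j\cdot x-k|\le\frac23$ with $k\in c+2\Z$. Let $K_{j,c}$ be the part of $B_4$ in the corresponding slabs $|R\xi_j\cdot x-k|\le\frac34$. The map $A_j$ sends its $O(R)$ pieces into boxes of length $\frac32$ and cross-section $[-4\kappa,4\kappa]^{n-1}$. Since $R\kappa^{n-1}=1$, these boxes fit side by side in a fixed bounded set, at mutual distances at least $\kappa$. They can be translated there by transversal shears depending on the axial coordinate, followed by an axial shear. By Lemma~\ref{lem:words}, we obtain a map $\theta_{j,c}$ that is accessible on $K_{j,c}$ and equals $A_j$ plus a translation on each piece.

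Enumerate the fields $\zeta_{j,c}\Pi_jw$ as $w_1,w_2,\dots$, and let $\psi_l=\id+w_1+\dots+w_l$. All the $\psi_l-\id$ have negligible $C^1$-norm, and $H^s$-norm at most $L^C$ with $C$ independent of $\delta$. The map $\id+w$ is the product of the maps
\[
g_l=\psi_l\psi_{l-1}^{-1}=\id+w_l\circ\psi_{l-1}^{-1},
\]
and $g_l$ is supported in the corresponding $K_{j,c}$. By \eqref{eq:tame}, \eqref{eq:gain} and the product estimate $\|\zeta h\|_{H^s}\lesssim\|\zeta\|_\infty\|h\|_{H^s}+\|h\|_\infty\|\zeta\|_{H^s}$,
\[
\|A_jg_lA_j^{-1}-\id\|_{H^s}\lesssim R^{1-s}\|\Pi_jw\|_{H^s}+\text{negligible terms}.
\]
Translating the pieces changes the square of this norm by a negligible amount, because functions with supports at distance $d\le1$ satisfy $|\langle h_1,h_2\rangle_{H^s}|\lesssim d^{-n-2s}\|h_1\|_1\|h_2\|_1$. By \eqref{eq:tame}, the affine homotopy from $\id$ to $\theta_{j,c}\,g_l\,\theta_{j,c}^{-1}$ therefore has length $O(1+R^{1-s}\|\Pi_jw\|_{H^s})$. The conjugation adds $O(\log L)$. Summing over $l$ and using the Cauchy--Schwarz inequality, we get a path from $\id$ to $\phi$ of length
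\[
\lesssim R^n\log L+R^{1-s+n/2}L\lesssim L^\gamma\log L .
\]
This path is supported in a fixed ball. Conjugating by a fixed diffeomorphism that is the identity on $B$ brings its support into $B_2$, and changes its length by a bounded factor.

\subsection{Lower bound}

Let $m=s-1$ and $\vartheta=n/(2m)$, so that $m>1$ and $\vartheta<1$. For $A\in GL_n^+(\R)$ and $|\xi|=1$, put
\[
g(A,\xi)=|A^{-T}\xi|^{-2m}/\det A .
\]
The next lemma shows that $g$ bounds the gain, due to a deformation $A$, in producing oscillations of the Jacobian in the direction $\xi$.

\begin{lemma}\label{lem:waves}
Let $\xi_1,\dots,\xi_M$ be pairwise non-parallel unit vectors, let $b_j\in C_c^\infty(\R^n)$, and let $w_k=k^m\sum_jb_j(x)\cos(k\xi_j\cdot x)$. Let $\psi_k$ be uniformly bi-Lipschitz diffeomorphisms, with $\psi_k-\id$ bounded in $H^s$ and $\psi_k\to\psi$ in $C^1_{\mathrm{loc}}$. If $\|f_k\|_{H^m}\le1$, then
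\[
\limsup_{k\to\infty}\Bigl|\int(f_k\circ\psi_k)\,w_k\Bigr|^2\le\sum_j\int b_j^2\,g(D\psi,\xi_j)\,dx .
\]
\end{lemma}

\begin{proof}
Fix $\beta\in(m/s,1)$. Let $\tilde\psi_k$ be obtained from $\psi_k$ by a smooth frequency cutoff of $\psi_k-\id$ at $k^\beta$. Then
\[
\|\psi_k-\tilde\psi_k\|_2\lesssim k^{-\beta s},\qquad\|\psi_k-\tilde\psi_k\|_{C^1}\to0,\qquad\|D^{1+l}\tilde\psi_k\|_\infty\lesssim k^{\beta l}.
\]
For large $k$, the segment from $\psi_k$ to $\tilde\psi_k$ consists of uniformly bi-Lipschitz maps. Hence
\[
\|f_k\circ\psi_k-f_k\circ\tilde\psi_k\|_1\lesssim\|Df_k\|_2\,k^{-\beta s}=o(k^{-m}),
\]
and we may replace $\psi_k$ by $\tilde\psi_k$. After a change of variables, the integral is at most $k^m\|v_k\|_{H^{-m}}$, where $v_k$ is the sum of $2M$ terms $ae^{ik\Phi}$ with
\[
a=\tfrac12\bigl(b_j/\det D\tilde\psi_k\bigr)\circ\tilde\psi_k^{-1},\qquad\Phi=\pm\xi_j\cdot\tilde\psi_k^{-1}.
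\]
Here $|\nabla\Phi|\ge2c>0$. The functions $a$ and $\nabla\Phi$ converge locally uniformly, and their derivatives of order $l$ are $O(k^{\beta l})$. Repeated integration by parts shows that $\hat v_k(\xi)=O(k^{-\infty})$ for $|\xi|\le ck$.

Let $\mu$ be smooth, zero near the origin and equal to $|\xi|^{-m}$ for $|\xi|\ge c$. Its inverse Fourier transform $\check\mu$ is integrable, and $k^m\|v_k\|_{H^{-m}}\le\|\mu(-i\nabla/k)v_k\|_2+o(1)$. By Minkowski's inequality and dominated convergence,
\[
\int\check\mu(z)\,a(y-z/k)\,e^{ik\Phi(y-z/k)}\,dz=a(y)\,\mu(\nabla\Phi(y))\,e^{ik\Phi(y)}+o(1)\qquad\text{in }L^2 .
\]
Now return to the variable $x=\tilde\psi_k^{-1}(y)$, in which the phases are linear. In the square of the $L^2$-norm the cross terms tend to zero by the Riemann--Lebesgue lemma, and the diagonal terms tend to $\frac12\sum_j\int b_j^2\,g(D\psi,\xi_j)$.
\end{proof}

Computing the volume of the ellipsoid $\{|A^{-T}\xi|\le1\}$ in polar coordinates shows that the average of $|A^{-T}\xi|^{-n}$ over the unit sphere is $\det A$. So the average of $g(A,\cdot)^\vartheta$ is $(\det A)^{1-\vartheta}\le1+\det A$. This is the constraint imposed by phase-space volume.

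Fix $L$, and let $T=\lfloor\mathcal D(L)\rfloor+1$. By compactness, there are pairwise non-parallel unit vectors $\xi_1,\dots,\xi_M$ such that
\begin{equation}\label{eq:average}
\frac1M\sum_jg(A,\xi_j)^\vartheta\le2(1+\det A)\qquad\text{whenever }\|A^{\pm1}\|\le e^{CT},
\end{equation}
with $C$ as in \eqref{eq:gronwall}. Let $\zeta$ be a fixed cutoff, supported in $B$ and equal to $1$ on $B_{1/2}$, and set
\[
\phi^k(x)=x+cL\,M^{-1/2}k^{-s}\zeta(x)\sum_j\xi_j\sin(k\xi_j\cdot x).
\]
For a small constant $c$ depending only on $\zeta$, and all large $k$, the map $\phi^k$ is admissible in the definition of $\mathcal D(L)$. It is therefore the endpoint of a path $(\phi^k_t)_{0\le t\le T}$, supported in $B_2$, with $\|u^k_t\|_{H^s}\le1$. By \eqref{eq:gronwall} and the Arzel\`a--Ascoli theorem, a subsequence converges in $C^1$, uniformly in $t$, to a path $\phi_t$. Put
\[
G_j(x)=\int_0^Tg(D\phi_t(x),\xi_j)\,dt,
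\]
and denote by $\mathbb E$ the average over $x\in B_{1/2}$ and $1\le j\le M$. From now on, implicit constants depend only on $n$ and $s$.

On a time interval of length one, $g(D\phi_t(x),\xi_j)$ changes by a bounded factor. Since $\vartheta<1$, it follows that $G_j^\vartheta\lesssim\sum_{l=1}^Tg(D\phi_l,\xi_j)^\vartheta$. As $\int_{B_{1/2}}\det D\phi_l\le|B_2|$, \eqref{eq:average} gives
\begin{equation}\label{eq:volume}
\mathbb E\,G^\vartheta\lesssim T .
\end{equation}

On the other hand,
\[
\log\det D\phi^k=\int_0^T(\operatorname{div}u^k_t)\circ\phi^k_t\,dt .
\]
On $B_{1/2}$ the left-hand side equals $cLM^{-1/2}k^{-m}\sum_j\cos(k\xi_j\cdot x)+o(k^{-m})$ as $k\to\infty$. We integrate against $M^{-1/2}w_k$, with the $b_j$ supported in $B_{1/2}$, and let $k\to\infty$. On the right-hand side we use Lemma~\ref{lem:waves} for each $t$, Fatou's lemma (the integrands are uniformly bounded by \eqref{eq:gronwall}), and the Cauchy--Schwarz inequality in $t$. The result is
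\[
L\,\mathbb E\,b\lesssim T^{1/2}\bigl(\mathbb E\,b^2G\bigr)^{1/2}.
\]
By approximation this holds for all bounded measurable $b_j$. By \eqref{eq:volume}, we have $G_j(x)\lesssim T^{1/\vartheta}$ for at least half of the pairs $(x,j)$. Taking for $b$ the indicator function of these pairs, we find
\[
L\lesssim T^{(1+1/\vartheta)/2}=T^{1/\gamma}.
\]
This completes the proof of Theorem~\ref{thm:endpoint}.

\begin{remark}
If the supports of the paths are not restricted, we still have $|\phi_t(B_{1/2})|\lesssim T^n$. Then \eqref{eq:volume} holds with $T^{n+1}$ in place of $T$, and the same argument gives $T\gtrsim L^{c}$ for some $c(n,s)>0$. It uses the endpoint $\phi^k$ only on $B_{1/2}$. Hence none of the three upper bounds in Theorem~\ref{thm:main} holds with $\sigma=s$.
\end{remark}

\end{document}
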